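\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[width=16.5cm]{geometry}
\newcommand{\pd}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\T}{\mathbb T}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\title{Convergence to counter-propagating waves and blow-up\\ in transport-reaction models of rippling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Transport-reaction models of reversing bacteria have large families of explicit counter-propagating waves. We prove that these waves describe the long-time behavior for arbitrary initial data. In the Lutscher--Stevens model, and in its age-structured extensions with aging rates proportional to the turning rate, every bounded solution converges to a single pair of counter-propagating waves, possibly constant. This holds under a nondegeneracy condition which we verify for all bounded rational and all logistic turning functions. For generic data the limit avoids the unstable densities, so that nonconstant waves form between reflecting walls whenever the mean density is unstable. Noncritical stable limits persist for general aging functions if aging is fast. Finally, for every turning function of superlinear power type we construct smooth solutions of any mass which blow up in finite time.
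\end{abstract}

\section{Introduction}

Starving colonies of myxobacteria develop ripples, two trains of density waves which travel in opposite directions and appear to pass through each other \cite{Igoshin}. The cells glide at constant speed and reverse more often when they meet oncoming cells. The smallest model of this mechanism is a correlated random walk with a density-dependent turning function $\lambda$, studied by Lutscher and Stevens \cite{LS}:
\begin{equation}\label{eqn:free}
\pd_t u+\pd_x u=\lambda(u)v-\lambda(v)u,\qquad \pd_t v-\pd_x v=\lambda(v)u-\lambda(u)v.
\end{equation}
Set $\Lambda(\rho)=\rho/\lambda(\rho)$. Any two profiles with values in one level set of $\Lambda$ give an exact solution,
\begin{equation}\label{eqn:wave}
u=P(x-t),\qquad v=M(x+t),\qquad \Lambda(P)\equiv\Lambda(M)\equiv r.
\end{equation}
For a steep sigmoidal $\lambda$ the level set can have three points, among which $P$ and $M$ may jump arbitrarily. Scheel and Stevens \cite{SS} studied the linear stability of such waves. Degond, Manhart and Yu \cite{DMY} added a refractory period, and Manhart \cite{Manhart} constructed counter-propagating waves for the resulting four equations.

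These constructions do not tell whether a given colony will ever ripple. Manhart \cite{Manhart} lists as open the characterization of the limiting waves for sigmoidal $\lambda$ and the possibility of blow-up for quadratic $\lambda$. The closest rigorous work we know is by Kang, Scheel and Stevens \cite{KSS}. They conjecture a phase diagram for \eqref{eqn:free} with three regimes (equidistribution, waves, blow-up) and prove uniform bounds in the first two. Without diffusion they obtain equidistribution for small data, or along time sequences on which the solution is assumed to converge. They point out that it is unclear whether $\omega$-limit sets are even nonempty. For the scale-invariant rate $\lambda=\rho^2$ they construct self-similar blow-up solutions.

In this work we prove the following, for periodic boundary conditions.
\begin{enumerate}
\item Under a nondegeneracy condition on $\lambda$, \emph{every bounded solution of \eqref{eqn:free} converges to a single wave \eqref{eqn:wave}} (Thm.~\ref{thm:main}). The same holds with any number of age groups if the aging rates are proportional to $\lambda$. For logistic and bounded rational $\lambda$, such as the Hill functions of \cite{Manhart,SS}, this covers all bounded nonnegative initial data.
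\item For generic continuous data the limit satisfies $\Lambda'\geq0$ (Thm.~\ref{thm:select}). Between reflecting walls, at a mean density with $\Lambda'<0$, an open dense set of data therefore produces nonconstant waves (Cor.~\ref{cor:emerge}).
\item If the limit is noncritical and has $\Lambda'>0$, then for any aging function and sufficiently fast aging the same data lead to one of Manhart's waves (Thm.~\ref{thm:fast}).
\item If $\lambda$ is of power type $\rho^p$ with $p>1$, for instance $\lambda=a+b\rho^2$, there are $\mathcal C^\infty$ data of any mass whose solutions blow up in finite time. For $p\leq1$ there are none (Thm.~\ref{thm:blowup}).
\end{enumerate}
In particular we obtain the equidistribution and, for all superlinear rates of their family, the blow-up conjectured in \cite{KSS}.

The equations have no smoothing effect, so LaSalle's principle does not apply. We use instead a nonconvex entropy and the fact that any two opposing characteristics meet. Together they show that $\Lambda(u)$ and $\Lambda(v)$ approach a common function of time. To prove that this function converges we use a variant of the nondegeneracy condition of Andrews and Ball \cite{AB}, see also \cite{NCP,BS}. Park and Pego \cite{PP} showed that such a condition cannot be dropped in a related nonlocal gradient flow.

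Sec.~\ref{sec:model} introduces the model. Convergence is proved in Sec.~\ref{sec:conv} and the generic limit is studied in Sec.~\ref{sec:select}. Sec.~\ref{sec:fast} treats fast aging and Sec.~\ref{sec:blowup} blow-up.

\section{Model Introduction and Basic Estimates}\label{sec:model}

Let $\T=\mathbb R/\mathbb Z$ and $D_\pm=\pd_t\pm\pd_x$. Individuals pass through age groups $0,\dots,n$, and only the last group reverses. With $u=\sum u_i$, $v=\sum v_i$ and $\gamma_n:=\lambda$, the model reads
\begin{equation}\label{eqn:main}
\begin{aligned}
D_+u_0&=\lambda(u)v_n-\gamma_0(v)u_0,&\qquad D_+u_i&=\gamma_{i-1}(v)u_{i-1}-\gamma_i(v)u_i,\\
D_-v_0&=\lambda(v)u_n-\gamma_0(u)v_0,& D_-v_i&=\gamma_{i-1}(u)v_{i-1}-\gamma_i(u)v_i,
\end{aligned}
\qquad 1\leq i\leq n.
\end{equation}
For $n=0$ this is the \emph{memory-free system} \eqref{eqn:free}, and for $n=1$ it is the \emph{full system} of \cite{Manhart}. Throughout, $\lambda$ and the $\gamma_i$ belong to $\mathcal C^1([0,\infty))$ and are bounded below by a positive constant.

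We write $\mathbf u=(u_0,\dots,u_n)$, and likewise $\mathbf v$. The initial data $\mathbf u^{\rm in},\mathbf v^{\rm in}$ are bounded nonnegative Borel functions, and \eqref{eqn:main} is understood in integrated form along every characteristic. Picard iteration gives a unique nonnegative solution, which exists as long as it stays bounded and depends continuously on the data in the supremum norm. The mass $\int_\T(u+v)\dd x=2m>0$ is conserved. Capital letters refer to the moving frames,
$$\mathbf U(\xi,t)=\mathbf u(\xi+t,t),\qquad \mathbf V(\eta,t)=\mathbf v(\eta-t,t).$$
At time $s$ the right-moving characteristic $\xi$ meets the left-moving characteristic $\eta=\xi+2s$. It therefore meets all of them within time $\frac12$. Statements about one family have a mirror image for the other, which we use without comment. Positive constants $c,C$ may change from line to line.

\begin{lemma}\label{lem:flux}
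Let $\varphi,\psi\geq0$ be bounded, with $D_+\varphi$, $D_-\psi$ bounded and $D_+\varphi+D_-\psi\leq0$. Then for all $\xi$ and $0\leq\tau\leq\frac12$
$$\int_t^{t+\tau}\psi(\xi+s,s)\dd s\leq\frac12\int_\T(\varphi+\psi)(x,t)\dd x .$$
In particular, solutions of \eqref{eqn:main} satisfy $\int_t^{t+\tau}v(\xi+s,s)\dd s\leq m$.
\end{lemma}
\begin{proof}
Integrate over the characteristic triangle with base $[\xi+t,\xi+t+2\tau]\times\{t\}$. The left side contributes $2\int\psi\dd s$ and the right side contributes $2\int\varphi\dd s\geq0$.
\end{proof}

\begin{lemma}\label{lem:bound}
If $\lambda(\rho)=\mathcal O(\rho)$ as $\rho\to\infty$, all solutions are global. If $\lambda(\rho)=o(\rho)$, they are bounded uniformly in time, and the bound depends on $\gamma_0,\dots,\gamma_{n-1}$ only through their lower bound.
\end{lemma}
\begin{proof}
The function $W=\sum(n+1-i)u_i$ lies between $u$ and $(n+1)u$, and
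$$D_+W=(n+1)\lambda(u)v_n-\sum_i\gamma_i(v)u_i\leq(\delta W+C_\delta)v-cW.$$
This holds for some $\delta>0$ in the first case and for every $\delta>0$ in the second. Apply Gronwall's inequality and Lem.~\ref{lem:flux}, taking $2\delta m<c$ in the second case.
\end{proof}

\section{Convergence to Counter-propagating Waves}\label{sec:conv}

In this section and the next, oncoming individuals accelerate all stages of the internal clock by the same factor:
\begin{equation}\label{eqn:prop}
\gamma_i=c_i\lambda,\qquad c_i>0,\quad c_n=1,\qquad \kappa:=\sum_{i=0}^n 1/c_i.
\end{equation}
This is no restriction for $n=0$. For $n=1$ some restriction is needed, in view of the pulsating solutions found in \cite{Manhart}.

\begin{definition}\label{def:nondeg}
We call $\lambda$ \textbf{nondegenerate} if $\Lambda$ is constant on no interval and the following holds. Whenever $w_1<\dots<w_k$ are $\mathcal C^1$ functions on an open interval with $\Lambda(w_j(r))=r$, no combination $\sum\mu_jw_j$ with $\mu_j\geq0$ and $\sum\mu_j>0$ is constant.
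\end{definition}

\begin{theorem}\label{thm:main}
Assume \eqref{eqn:prop} and let $\lambda$ be nondegenerate. For every bounded global solution of \eqref{eqn:main} there are $r>0$ and $P,M\in L^\infty(\T)$ with $\Lambda(P)=\Lambda(M)=r$ a.e., such that
$$u_i(\xi+t,t)\to\frac{P(\xi)}{\kappa c_i},\qquad v_i(\eta-t,t)\to\frac{M(\eta)}{\kappa c_i}\qquad\text{as }t\to\infty,$$
almost everywhere and in $L^q(\T)$ for all $q<\infty$. If $\lambda(\rho)=o(\rho)$, this applies to every solution.
\end{theorem}

\begin{proof}
\emph{Step 1: An entropy.} Set $y_i=c_iu_i/\lambda(u)$ and $z_i=c_iv_i/\lambda(v)$, with $y_{-1}=z_n$ and $z_{-1}=y_n$. Then
$$D_+u_i=\lambda(u)\lambda(v)(y_{i-1}-y_i),\qquad D_-v_i=\lambda(u)\lambda(v)(z_{i-1}-z_i).$$
The function
\begin{equation}\label{eqn:H}
H(\mathbf u)=\sum_i\big(u_i\ln(c_iu_i)-u_i\big)-\int_0^u\ln\lambda(\rho)\dd\rho
\end{equation}
satisfies $\pd H/\pd u_i=\ln y_i$. Let $(a,b)$ run through the consecutive pairs of the cycle $y_0,\dots,y_n,z_0,\dots,z_n,y_0$. As for a cyclic chemical reaction \cite{HJ}, we find for positive solutions
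\begin{align*}
D_+H(\mathbf u)+D_-H(\mathbf v)&=\lambda(u)\lambda(v)\sum(a-b)\ln b\\
&=-\lambda(u)\lambda(v)\sum\Big(a\ln\frac ab-a+b\Big)\leq-c\sum(\sqrt a-\sqrt b)^2 .
\end{align*}
The integrated inequality extends to nonnegative data by continuous dependence. Let $d(x,t)$ be the diameter of the set of all $y_i$ and $z_i$. Since the solution is bounded and $\Lambda(u)=\sum y_i/c_i$, we obtain
\begin{equation}\label{eqn:diss}
\int_0^\infty\!\!\int_\T d^2\dd x\dd t<\infty,\qquad |D_+u|+|D_-v|+|\Lambda(u)-\Lambda(v)|\leq Cd.
\end{equation}

\emph{Step 2: All characteristics share one level.} For $s\in[t,t+\frac12]$ and $\eta=\xi+2s$, follow the characteristics $\xi$ and $\eta$ to their meeting point. By \eqref{eqn:diss},
$$|\Lambda(U(\xi,t))-\Lambda(V(\eta,t))|\leq Cd(\xi+s,s)+C\int_t^{t+1/2}\big(d(\xi+\tau,\tau)+d(\eta-\tau,\tau)\big)\dd\tau .$$
Square this and integrate over $(\xi,\eta)\in\T^2$. With $r(t)=\int_\T\Lambda(V(\eta,t))\dd\eta$ the result is
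$$\|\Lambda(U(\cdot,t))-r(t)\|_2^2+\|\Lambda(V(\cdot,t))-r(t)\|_2^2\leq C\int_t^{t+1/2}\|d(\cdot,s)\|_2^2\dd s .$$
The right-hand side is integrable in $t$. For a.e.\ $\xi$ the Lipschitz function $t\mapsto\Lambda(U(\xi,t))-r(t)$ is therefore square integrable, and hence tends to zero. Thus
\begin{equation}\label{eqn:sync}
\Lambda(U(\xi,t))-r(t)\to0,\qquad \Lambda(V(\eta,t))-r(t)\to0\qquad\text{for a.e. }\xi,\eta.
\end{equation}
For the same reason $y_i-y_j\to0$ along a.e.\ right-moving characteristic.

\emph{Step 3: The level converges.} Suppose $\liminf r<\limsup r$, and let $u,v\leq\bar\rho$. By Sard's theorem, the critical values of $\Lambda$ on $[0,\bar\rho]$, together with $\Lambda(0)$ and $\Lambda(\bar\rho)$, form a compact null set. Choose a compact interval $J'\subset(\liminf r,\limsup r)$ avoiding this set, and a compact interval $J$ of positive length in its interior. The preimage of $J'$ in $[0,\bar\rho]$ consists of finitely many disjoint intervals $w_j(J')$, where the $w_j$ are $\mathcal C^1$ inverse branches of $\Lambda$.

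There are time intervals $I_\nu$, moving to infinity, with $r(I_\nu)=J$. By \eqref{eqn:sync},
$$e_\nu(\xi)=\sup_{t\in I_\nu}|\Lambda(U(\xi,t))-r(t)|$$
tends to zero a.e.\ and in $L^1$. If $e_\nu(\xi)\leq\operatorname{dist}(J,\pd J')$, the continuous function $U(\xi,\cdot)$ stays in a single interval $w_j(J')$ during $I_\nu$, and there $|U(\xi,t)-w_j(r(t))|\leq Ce_\nu(\xi)$. Let $\mu_j^\nu$ be the total measure of the characteristics of both families which follow the branch $j$ in this sense. Then $\sum_j\mu_j^\nu\to2$, and conservation of mass gives
$$\sup_{J}\Big|\sum_j\mu_j^\nu w_j-2m\Big|\to0 .$$
A limit point of $(\mu^\nu_j)_j$ contradicts nondegeneracy. Hence $r(t)$ has a limit $r$.

\emph{Step 4: The profiles.} For a.e.\ $\xi$ the limit points of $U(\xi,t)$ form an interval on which $\Lambda=r$. This interval is a single point $P(\xi)$. Since $y_i-y_j\to0$ and $\sum y_i/c_i\to r$, we have $y_i\to r/\kappa$, which means $U_i\to P/(\kappa c_i)$. Dominated convergence gives the limit in $L^q$, and $m>0$ gives $r>0$. The last assertion is Lem.~\ref{lem:bound}.
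\end{proof}

\begin{example}{\em Equidistribution.}
If $\Lambda$ is strictly increasing, there is only one branch, so $\lambda$ is nondegenerate. All solutions of \eqref{eqn:free} are bounded, because every square $[0,\bar\rho]^2$ is invariant \cite{Hillen,KSS}. Hence they all converge to $(m,m)$. This removes the compactness assumption in \cite{KSS}.
\end{example}

The next lemma covers the usual turning functions. Its use of analytic continuation is in the spirit of \cite{NCP}.

\begin{lemma}\label{lem:examples}
The following turning functions are nondegenerate:
\begin{enumerate}
\item[a.] every bounded rational $\lambda$;
\item[b.] $\lambda(\rho)=\underline\lambda+(\overline\lambda-\underline\lambda)/(1+e^{-\alpha(\rho-\rho_*)})$ with $0<\underline\lambda<\overline\lambda$ and $\alpha,\rho_*>0$;
\item[c.] $\lambda(\rho)=a+b\rho^p$ with $a,b>0$ and $p>1$.
\end{enumerate}
\end{lemma}
\begin{proof}
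In each case $\Lambda$ is analytic on $(0,\infty)$ and not constant. Suppose that $\sum\mu_jw_j$ is constant.

Part a: Since $\lambda$ has a finite positive limit, the rational function $\Lambda$ has a simple pole at infinity. Fix $j$ and a value $r_0$ in the domain of the branches which is not a critical value of $\Lambda$ on $\mathbb C$. Join $w_j(r_0)$ to infinity by a complex path avoiding the poles of $\Lambda$ and the preimages of its critical values. Continue all branches along the image of this path. They remain distinct, and the linear relation persists. As $r\to\infty$ only one solution of $\Lambda(w)=r$ is unbounded, and this is $w_j$. Hence $\mu_j=0$.

Part b: The function $\lambda^2\Lambda'=\lambda-\rho\lambda'$ is positive at $0$ and at infinity, and its derivative is $-\rho\lambda''$. So either $\Lambda$ is strictly increasing, or it has exactly two critical points $\rho_1<\rho_*<\rho_2$, both nondegenerate. In the second case a nontrivial relation involves the three branches over $(\Lambda(\rho_2),\Lambda(\rho_1))$, and it extends to this whole interval by analyticity. At the upper end $w_1'\to\infty$, $w_1'/w_2'\to-1$ and $w_3'$ is bounded, so $\mu_1=\mu_2$. The lower end gives $\mu_2=\mu_3$. It remains to show that $w_1+w_2+w_3$ is not constant.

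In the variable $\zeta=\alpha(\rho-\rho_*)/2$ the roots are the intersections of $\tanh\zeta$ with a line of positive slope. At the upper end this line is tangent at some $\zeta=-a<0$. With $\theta=\tanh a$, it lies below the graph at $\zeta=2a$ exactly if
$$3\operatorname{artanh}\theta<\frac{\theta(3+\theta^2)}{1-\theta^4},$$
which holds by comparing Taylor coefficients. The third intersection thus lies beyond $2a$, so $w_1+w_2+w_3>3\rho_*$. By symmetry the opposite inequality holds at the lower end.

Part c: There are two analytic branches over $(0,\max\Lambda)$. As $r\to0$ we have $w_1\to0$ and $w_2\to\infty$. Hence $\mu_2=0$, and then $\mu_1=0$.
\end{proof}

\section{Selection of Admissible Values}\label{sec:select}

A density $\rho$ is called admissible in \cite{Manhart} if $\Lambda'(\rho)>0$. Every wave is its own limit, so values with $\Lambda'<0$ cannot be excluded for all data. We show that they force some regularity on the data and therefore do not occur generically. For a nonlocal ODE, the absence of flat pieces in the data plays a similar role \cite{HMNW}.

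\begin{definition}
We call $\mathbf f:\T\to\mathbb R^{n+1}$ \textbf{rough} if there is no set $E$ of positive measure and no constant $K$ with
\begin{equation}\label{eqn:lip}
\min_i\big(f_i(x)-f_i(y)\big)\leq K|x-y|\qquad\text{for all }x,y\in E.
\end{equation}
\end{definition}
For $n=0$ this says that $f$ is Lipschitz on no set of positive measure.

\begin{theorem}\label{thm:select}
In the setting of Thm.~\ref{thm:main}, let $n=0$ or $\lambda'\geq0$. If $\mathbf u^{\rm in}$ is rough, then $\Lambda'(P)\geq0$ a.e. If $\mathbf v^{\rm in}$ is rough, then $\Lambda'(M)\geq0$ a.e.
\end{theorem}
\begin{proof}
On the level $r$, the inequality $\Lambda'<0$ means $r\lambda'>1$. By a countable covering it suffices to show that
$$E=\{\xi:\ U(\xi,t)\in I\text{ for all }t\geq T\}$$
is a null set whenever $T>0$ and $I$ is a compact interval with $\min_I r\lambda'>1$.

Take two points $\xi$ and $\xi-2h$ of $E$, at distance $2h>0$. We compare the two characteristics at the moments when they meet the same opposing characteristic, by setting
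$$X(t)=\mathbf U(\xi-2h,t+h)-\mathbf U(\xi,t).$$
The opposing states are $\mathbf V(\xi+2t,t+h)$ and $\mathbf V(\xi+2t,t)$. They differ by $\mathcal O(h)$, however irregular the data are. Therefore $\dot X=\mathcal A(t)X+\mathcal O(h)$, where
$$(\mathcal AX)_0=\lambda(v)\Big(Lz_n\sum_iX_i-c_0X_0\Big),\qquad(\mathcal AX)_i=\lambda(v)(c_{i-1}X_{i-1}-c_iX_i).$$
Here $v$ and $z_n$ are evaluated at $(\xi+t,t)$, and $L(t)$ is the mean of $\lambda'$ between the two total densities. The off-diagonal entries of $\mathcal A$ are nonnegative, and $L\geq\min_I\lambda'$ for $t\geq T$.

Choose $\delta\in(0,1)$ with $(1-\delta)^n\min_Ir\lambda'>1$, and define the vector $\mathbf e$ by $e_i=(1-\delta)^i/c_i$. Then $\sum e_i\geq(1-\delta)^n\kappa$, and $(\mathcal A\mathbf e)_i=\lambda(v)\delta(1-\delta)^{i-1}$ for $i\geq1$. It follows that $\mathcal A\mathbf e\geq\alpha(t)\mathbf e$, where
$$\alpha=-C\quad\text{for }t<T,\qquad \alpha=\alpha_0-C|z_n-r/\kappa|\quad\text{for }t\geq T,\qquad\alpha_0>0.$$
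By Thm.~\ref{thm:main} and dominated convergence,
$$\int_t^{t+1/2}|z_n(\xi+s,s)-r/\kappa|\dd s\leq\frac12\int_\T\sup_{s\geq t}|z_n(\eta-s,s)-r/\kappa|\dd\eta\to0.$$
Hence $A(t)=\int_0^t\alpha\geq\alpha_0t/2-C$, uniformly in the two points.

Let the term $\mathcal O(h)$ be bounded componentwise by $C_1h\mathbf e$. For a large constant $K$, the function
$$\psi(t)=he^{A(t)}\Big(K-C_1\int_0^te^{-A(s)}\dd s\Big)$$
is positive and unbounded. For either sign, $Y=\pm X-\psi\mathbf e$ satisfies $\dot Y\geq\mathcal AY$, so $Y(0)\geq0$ would imply $Y\geq0$ for all times. This is impossible, since $X$ is bounded. Thus $\min_i(\pm X_i(0))\leq Ch$ for both signs. As $X(0)=\mathbf u^{\rm in}(\xi-2h)-\mathbf u^{\rm in}(\xi)+\mathcal O(h)$, the data satisfy \eqref{eqn:lip} on $E$. Hence $|E|=0$.
\end{proof}

Data with $\mathbf v^{\rm in}(x)=\mathbf u^{\rm in}(-x)$ describe a colony between reflecting walls at $0$ and $\frac12$. We call them symmetric.

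\begin{corollary}\label{cor:emerge}
Assume \eqref{eqn:prop}, and let $\lambda(\rho)=o(\rho)$ be nondegenerate, with $n=0$ or $\lambda'\geq0$. Let $\mathcal X$ be the set of positive continuous data of mass $2m$, or its subset of symmetric data, with the supremum norm.
\begin{enumerate}
\item[a.] For a residual set of data in $\mathcal X$, the limit satisfies $\Lambda'(P),\Lambda'(M)\geq0$ a.e.
\item[b.] In the symmetric case let $\Lambda'(m)<0$. Then $P$ and $M$ are both nonconstant for an open dense set of data in $\mathcal X$.
\end{enumerate}
\end{corollary}
\begin{proof}
Part a: The set $\mathcal X$ is open in a closed affine subspace, so it is a Baire space. For $K\in\mathbb N$ let $S_K$ consist of the data for which $\mathbf u^{\rm in}$ satisfies \eqref{eqn:lip} on some closed set of measure at least $1/K$. This set is closed, because the closed subsets of $\T$ form a compact space in the Hausdorff metric, on which the measure is upper semicontinuous. To see that it has empty interior, mollify given data and add to all components a small triangular wave of mean zero and high frequency. Then a set on which \eqref{eqn:lip} holds has at most one point in each monotone piece. The same applies to $\mathbf v^{\rm in}$. So rough data are residual, and Thm.~\ref{thm:select} applies.

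Part b: By symmetry $M(\eta)=P(-\eta)$ and $\int P=m$. For rough data $P\equiv m$ is excluded by Thm.~\ref{thm:select}, so $P$ is nonconstant. The map from the data to $P\in L^1$ is a pointwise limit of continuous maps. By Baire's theorem it is continuous at a residual set of points. Each rough point of continuity has a neighborhood on which $P$ is nonconstant.
\end{proof}

\begin{example}{\em A critical density.}
For $\lambda=a+b\rho^p$ with $p>1$, we have $\Lambda'(\rho)\geq0$ only if $\rho\leq m_c=(a/(b(p-1)))^{1/p}$. Hence no solution with rough data and $m>m_c$ is bounded for all times.
\end{example}

\section{Fast Aging in the Full System}\label{sec:fast}

We now drop \eqref{eqn:prop} and take $n=1$ and $\gamma_0=\gamma/\e$. The waves of \cite{Manhart} have the form
\begin{equation}\label{eqn:ansatz}
u=P_\e(x-t),\quad u_1=uA(x+t),\qquad v=M_\e(x+t),\quad v_1=vB(x-t).
\end{equation}
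Substitution shows that this solves \eqref{eqn:main} if, for some $\tilde r>0$,
\begin{equation}\label{eqn:profile}
\begin{aligned}
\Lambda(P_\e)&=\tilde rB,&\qquad -2B'&=\e^{-1}\gamma(P_\e)(1-B)-\lambda(P_\e)B,\\
\Lambda(M_\e)&=\tilde rA,& 2A'&=\e^{-1}\gamma(M_\e)(1-A)-\lambda(M_\e)A.
\end{aligned}
\end{equation}
We begin with a linear estimate.

\begin{lemma}\label{lem:linear}
Let $0<c\leq a(x,t),b(x,t)\leq C$. Let $p,q,g$ be bounded, with $D_+p=-D_-q=-ap+bq+g$ and $\int_\T(p+q)\dd x=0$. Then $N=\|p\|_1+\|q\|_1$ satisfies, for some $\omega>0$,
\begin{align}
N(t)&\leq Ce^{-\omega(t-T)}N(T)+C\int_T^te^{-\omega(t-s)}\|g(s)\|_1\dd s,&&t\geq T,\label{eqn:L1}\\
\int_t^{t+\tau}|q(\xi+s,s)|\dd s&\leq C\sup_{[t,t+\tau]}\big(N+\|g\|_1\big),&&\xi\in\T,\ \tau\leq\tfrac12.\label{eqn:L2}
\end{align}
\end{lemma}
\begin{proof}
We use Doeblin's argument. For $g=0$ the system preserves positivity and mass. For a nonnegative solution, Duhamel's formula gives $q(x,t+\frac12)\geq c\int p(y,t)\dd y$ for all $x$, and the same with $p$ and $q$ exchanged. Each component also retains a fixed fraction of its own mass. After a second half step, both components are therefore pointwise larger than a fixed fraction of the total mass. Applied to the positive and negative parts of data of mass zero, this gives $N(t+1)\leq\theta N(t)$ with $\theta<1$. The source $(g,-g)$ has mass zero, so \eqref{eqn:L1} follows. For \eqref{eqn:L2}, integrate $D_-q$ back to time $t$ and substitute $\eta=\xi+2s$.
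\end{proof}

\begin{theorem}\label{thm:fast}
Let $\lambda,\gamma\in\mathcal C^2$ and $\lambda(\rho)=o(\rho)$, and fix initial data for the full system. Suppose that the solution of \eqref{eqn:free} with the same initial total densities converges to a wave $(P,M)$ as in Thm.~\ref{thm:main}, where $r$ is a regular value of $\Lambda$ and $\Lambda'(P),\Lambda'(M)>0$ a.e. Then for all small $\e$ there is a wave \eqref{eqn:ansatz}, \eqref{eqn:profile} whose difference from the solution of the full system tends to zero, each component along each of its characteristics. Moreover, $(P_\e,M_\e)\to(P,M)$ in $L^1$ as $\e\to0$.
\end{theorem}

\begin{proof}
Let $w_1,\dots,w_k$ be the roots of $\Lambda=r$. After a change on a null set, $P$ and $M$ are admissible roots everywhere. We choose in turn a small $\delta$, a small $\beta\ll\delta$, a large $T$ and a small $\e\ll\beta$. The constants do not depend on these choices.

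By Lem.~\ref{lem:bound} the solutions are bounded uniformly in $\e\leq1$. Hence $u_0,v_0\leq C(\e+e^{-ct/\e})$. The total densities satisfy
$$D_+u=-D_-v=R(u,v)+S,\qquad R=\lambda(u)\lambda(v)\big(\Lambda(v)-\Lambda(u)\big),\quad S=\lambda(v)u_0-\lambda(u)v_0.$$
By Gronwall's inequality they converge to the memory-free solution as $\e\to0$, uniformly on bounded time intervals. The coefficients $a=-R_u$ and $b=R_v$, evaluated at $(P(x-t),M(x+t))$, are bounded above and below by positive constants.

\emph{Step 1: Every characteristic settles near a root.} Let $p=u-P(x-t)$ and $q=v-M(x+t)$. Call a right-moving characteristic good if $|p|\leq\delta/2$ on it at time $T$, and use $q$ for left-moving ones. Choose $T$ and then $\e$ so that $N(T)\leq\beta$, the remaining characteristics have measure at most $\beta$, and $|S|\leq\beta$ for $t\geq T$.

The pair $(p,q)$ solves the system of Lem.~\ref{lem:linear} with $|g|\leq C(p^2+q^2)+\beta$. As long as $|p|,|q|\leq2\delta$ on their good characteristics, we have $\|g\|_1\leq C(\delta N+\beta)$. For small $\delta$, \eqref{eqn:L1} then gives $N\leq C\beta$. By \eqref{eqn:L2}, on every right-moving characteristic
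$$\pd_tU=\lambda(U)\lambda(M)\big(r-\Lambda(U)\big)+e,\qquad\int_t^{t+\tau}|e|\dd s\leq C\beta(1+\tau).$$
At distance at least $\delta/2$ from the roots, the first term has modulus at least $c\delta$. Since $\beta\ll\delta$, the function $U$ cannot cross any of the intervals $[w_j-\delta,w_j-\frac\delta2]$ and $[w_j+\frac\delta2,w_j+\delta]$ against the sign of that term. Good characteristics therefore satisfy the improved bound $|p|,|q|\leq\delta$. Since the solution is uniformly Lipschitz along characteristics, all these estimates hold for all $t\geq T$.

On an arbitrary characteristic each of the above intervals is crossed at most once, and $U$ cannot remain at distance at least $\delta/2$ from the roots forever. So $U(\xi,t)$ eventually stays within $\delta$ of one root $\hat P(\xi)=w_{j(\xi)}$, which need not be admissible. Define $\hat M$ in the same way. On good characteristics $\hat P=P$ and $\hat M=M$.

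\emph{Step 2: A wave with this pattern.} Let $w_j(\cdot)$ be the inverse branch of $\Lambda$ through $w_j$. For a given profile $\Pi$ in place of $P_\e$, the periodic solution of the differential equation for $B$ is
$$B[\Pi](\xi)=1-\frac12\int_\xi^\infty\lambda(\Pi(y))\exp\Big(-\frac12\int_\xi^y\big(\e^{-1}\gamma+\lambda\big)(\Pi(y'))\dd y'\Big)\dd y .$$
On bounded sets of profiles $B[\Pi]=1-\mathcal O(\e)$, with Lipschitz constant $\mathcal O(\e)$ in the supremum norm. For $\tilde r$ near $r$ the map $\Pi\mapsto w_{j(\cdot)}(\tilde rB[\Pi])$ is thus a contraction. Its fixed point $P_\e$ depends continuously on $\tilde r$. We construct $M_\e$ likewise and obtain a solution of \eqref{eqn:profile}.

Its mass is $\sum\mu_jw_j(\tilde r)+\mathcal O(\beta)$, where $\mu_j=|\{P=w_j\}|+|\{M=w_j\}|$. The sum equals $2m$ at $\tilde r=r$, and it has positive derivative because only admissible branches contribute. We can therefore choose $\tilde r=r+\mathcal O(\beta)$ so that the mass is $2m$. Then $|P_\e-\hat P|,|M_\e-\hat M|\leq C\beta$.

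\emph{Step 3: Convergence.} Now let $p,q,p_0,q_0$ be the differences between $u,v,u_0,v_0$ and the corresponding components of this wave. Set
$$K=\max\Big\{\sup_\xi\limsup_{t\to\infty}|p(\xi+t,t)|,\ \sup_\eta\limsup_{t\to\infty}|q(\eta-t,t)|\Big\}\leq2\delta,$$
and define $K_0$ from $p_0,q_0$ in the same way. We write $o$ for any bounded nonnegative function whose $L^1(\T)$ norm tends to zero, as does its integral over $[t,t+\frac12]$ along each characteristic of either family. The substitution $\eta=\xi+2s$ and dominated convergence show that
$$|p|,|q|\leq K+o,\qquad|p_0|,|q_0|\leq K_0+o.$$
Since $u_0=\mathcal O(\e)$ on the wave, we have $D_+p_0=-\e^{-1}\gamma(v)p_0+\mathcal O(|p|+|q|+|q_0|)$. Hence $K_0\leq C\e(K+K_0)$, and so $K_0\leq C\e K$. The difference of the two terms $S$ is then at most $C\e K+o$. Let $\hat a,\hat b$ be defined as $a,b$, but from $\hat P,\hat M$. The mean value theorem gives
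\begin{equation}\label{eqn:diff}
D_+p=-D_-q=-\hat ap+\hat bq+\hat g,\qquad|\hat g|\leq C\delta K+o .
\end{equation}
At each time $(\hat a,\hat b)=(a,b)$ outside a set of measure $\mathcal O(\beta)$. So Lem.~\ref{lem:linear} applies with $\limsup\|g\|_1\leq C\delta K$, and yields
$$\limsup_{t\to\infty}\int_t^{t+1/2}|q(\xi+s,s)|\dd s\leq C\delta K .$$
Along a right-moving characteristic, $\hat a=\lambda(\hat P)\lambda(\hat M)\Lambda'(\hat P)$ has a fixed sign and $|\hat a|\geq c$. Integrate \eqref{eqn:diff} forward if $\hat a>0$. If $\hat a<0$, integrate backward from $t=\infty$, using that $p$ is bounded. In both cases $\limsup|p|\leq C\delta K$. The same holds for $q$, so $K\leq C\delta K$. For small $\delta$ this gives $K=K_0=0$.

Finally $\|P_\e-P\|_1+\|M_\e-M\|_1\leq C\beta$, and $\beta$ can be taken arbitrarily small.
\end{proof}

\begin{remark}{\em The hypothesis for sigmoidal $\lambda$.}
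Let $\lambda$ be nondegenerate and let $\Lambda$ have exactly two critical points, a maximum and a minimum. A wave on a critical level takes at most two values, whose proportions are fixed by the mass. Its entropy $\int(H(P)+H(M))$, with $H$ from \eqref{eqn:H} for $n=0$, is therefore one of at most two numbers determined by $\lambda$ and $m$. The entropy does not increase. By Thms.~\ref{thm:main} and \ref{thm:select}, Thm.~\ref{thm:fast} thus applies whenever $u^{\rm in},v^{\rm in}$ are rough and their entropy lies below these numbers.
\end{remark}

\section{Blow-up in the Memory-free System}\label{sec:blowup}

Let $f(\rho)=\lambda(\rho)/\rho$. We say that $\lambda$ is of \emph{power type} $p>1$ if on some interval $[\rho_*,\infty)$, $\rho_*\geq1$, it is smooth, each of its derivatives grows at most polynomially, and
$$c\rho^{p-2}\leq f'(\rho)\leq C\rho^{p-2}.$$
Then $\lambda$ is comparable to $\rho^p$ on this interval. Examples are $a+b\rho^p$ and all superlinear members of the family $a+\rho^{p_1}/(1+b\rho^{p_2})$ considered in \cite{KSS}. By Lem.~\ref{lem:bound}, at most linear growth excludes blow-up, so the threshold $p=1$ below is sharp.

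\begin{theorem}\label{thm:blowup}
Let $\lambda$ be of power type $p>1$, and let $\frac1p<\alpha<\frac4{3p+1}$. Then \eqref{eqn:free} has a positive solution in $\mathcal C^\infty(\T\times[0,\frac12))$ with $u(0,t),v(0,t)\geq c(\frac12-t)^{-\alpha}$ and
$$u(x,t),\ v(x,t)\to\rho_*+|\sin\pi x|^{-\alpha}\qquad\text{as }t\to\tfrac12,\quad x\neq0.$$
Moreover, for every $m>0$ there are positive $\mathcal C^\infty$ data of mass $2m$ whose solution blows up in finite time.
\end{theorem}

\begin{proof}
We show that the backward evolution smooths the singular profile. The substitution $(x,t)\to(-x,\frac12-t)$ turns \eqref{eqn:free} into
\begin{equation}\label{eqn:rev}
D_+u=-D_-v=Q:=uv\big(f(v)-f(u)\big).
\end{equation}
We solve this on $\T\times[0,\frac12]$ with the smooth data $u=v=\rho_*+(\delta^2+\sin^2\pi x)^{-\alpha/2}$, $0<\delta\leq1$. All constants are independent of $\delta$.

For $u,v\geq\rho_*$ the term $Q$ is a nonnegative multiple of $v-u$. Hence $u(x,t)$ and $v(x,t)$ lie between the minimum and the maximum of the data on $[x-t,x+t]$. In particular the solution is global and smooth, and
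\begin{equation}\label{eqn:lower}
u,v\geq\max\{\rho_*,c\ell^{-\alpha}\},\qquad\ell(x,t):=\delta+\operatorname{dist}(x,\mathbb Z)+t .
\end{equation}

\emph{Step 1: Gain of integrability.} Put $q=(3p+1)/4$ and $s=2q-p$, so that $1<s<q$. The data are bounded in $L^q$, since $\alpha q<1$. For all $j\geq1$
\begin{equation}\label{eqn:powers}
D_+u^j+D_-v^j=-j|Q|\,|u^{j-1}-v^{j-1}|.
\end{equation}
Thus $G=|Q||u^{q-1}-v^{q-1}|$ satisfies $\iint G\leq C$. By Lem.~\ref{lem:flux}, $\int v^q\dd t\leq C$ along each right-moving characteristic. This gives an interaction estimate of the kind used for discrete Boltzmann models \cite{Bony}:
$$X:=\iint u^sv^q\leq C\int_\T\sup_tU(\xi,t)^s\dd\xi\leq C+C\iint u^{s-1}|Q| .$$
Let $h=\max(u,v)\geq1$. Where $\min(u,v)\leq h/2$, we have $|Q|\geq ch^p$ and $G\geq ch^{q-1}|Q|$. Hence
$$u^{s-1}|Q|+h^{p+q-1}\leq CG.$$
Elsewhere $|Q|\leq Ch^p|u-v|$, so $G\geq ch^{q-2-p}Q^2$. Since $2s+p-q=s+q$, this gives
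$$u^{s-1}|Q|\leq C(Gh^{s+q})^{1/2}\leq C(Gu^sv^q)^{1/2}.$$
It follows that $X\leq C+CX^{1/2}$, and so $X\leq C$. Combining the two regions, we obtain
$$\iint h^k\leq C,\qquad k=\min\{s+q,\ p+q-1\}>p .$$

\emph{Step 2: A pointwise bound.} By \eqref{eqn:powers}, $\int(u^k+v^k)\dd x$ is nonincreasing, so it is at most $C/t$. Lem.~\ref{lem:flux} gives $\int_{t/2}^tv^k\leq C/t$ along right-moving characteristics. For $\tau=\frac12t^{k/(k-p)}$, H\"older's inequality then yields $\int_{t-\tau}^tv^p\leq C$. The function $w=u^{1-p}$ satisfies
$$D_+w=(p-1)u^{-p}\big(\lambda(u)v-\lambda(v)u\big)\geq c-Cv^pw .$$
Integration over $[t-\tau,t]$ gives $w\geq c\tau$. So $u$ and $v$ are bounded by a negative power of $t$.

Call a function tempered if its modulus is at most $C\ell^{-\beta}$, with $C$ and $\beta$ independent of $\delta$. For $t\geq\ell/3$ we use the bound just obtained. For $t<\ell/3$ the maximum principle gives $u,v\leq C\ell^{-\alpha}$. Hence $u$, $v$ and all partial derivatives of $Q$ at $(u,v)$ are tempered.

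\emph{Step 3: All derivatives are tempered.} Suppose this is known for the orders below $j$. By \eqref{eqn:rev} it then holds for all derivatives of order $j$, except possibly $D_-^ju$ and $D_+^jv$. Since $Q_u=Q/u-uvf'(u)$, the function $Z=u^{-1}D_-^ju$ satisfies
$$D_+Z=-uvf'(u)Z+\text{(tempered terms)}.$$
Its initial values are tempered, since the equations express them through $x$-derivatives of the data. By \eqref{eqn:lower} we have $uvf'(u)\geq c\ell^{-\alpha p}$, and $0\leq D_+\ell\leq2$. For large $\beta$ the function $Y=\ell^\beta|Z|$ is therefore bounded initially and satisfies
$$D_+Y\leq\big(2\beta\ell^{-1}-c\ell^{-\alpha p}\big)Y+C\leq CY+C,$$
where the last inequality uses $\alpha p>1$. Thus $D_-^ju$ is tempered, and so is $D_+^jv$.

\emph{Step 4: The limit.} As $\delta\to0$, a subsequence converges with all derivatives, locally uniformly away from $(0,0)$. The limit solves \eqref{eqn:rev} and satisfies \eqref{eqn:lower} with $\delta=0$. Reversing time gives the first assertion.

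At time $\frac12-\tau$ this solution has mass at most $C\tau^{1-1/q}$ in $|x|\leq2\tau$, by the $L^q$ bound. For small $\tau$ we can extend its restriction to this interval to smooth positive data of mass $2m$. By finite speed of propagation, the corresponding solution blows up no later than time $\tau$.
\end{proof}

\section{Conclusion}

For the standard sigmoidal turning functions, counter-propagating waves are the only possible long-time states of the memory-free system and of the age-structured systems with proportional rates. Generic data avoid the unstable branch, and this forces ripples to form between reflecting walls at unstable mean densities. Superlinear turning allows smooth densities to blow up, at any mass and even in the presence of spontaneous turning.

Several questions remain open. We do not know whether Def.~\ref{def:nondeg} is necessary for convergence, although \cite{PP} suggests that some such condition is. For general aging functions we need fast aging and a noncritical level, and we have not shown that noncritical levels are generic. We have not studied the stability of the blow-up solutions. Finally, without diffusion the level $r$ and the positions of the jumps depend on the data. Their selection by weak diffusion \cite{Manhart} or by invasion fronts \cite{SS} requires other methods.

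\end{document}
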